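\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\bar{\imath}}

\begin{document}
\title{The Exact Redundancy of\\ Distribution Preserving Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distribution preserving quantization (DPQ) requires the reconstruction to have exactly the law of the source. Its least rate per letter is known to tend to the distribution preserving rate-distortion function $R_{\rm DP}(D)$. We determine the least rate of a whole block, up to an error that tends to zero. Consider the mean squared error and an i.i.d.\ source of finite variance whose support has an accumulation point, as is the case for every source with a density. A block of $k$ letters needs $kR_{\rm DP}(D)+\frac12\log k+\kappa-\gamma+o(1)$ nats, whether the rate is measured by entropy or by expected codeword length. Here $\gamma$ is Euler's constant, and $\kappa$ is the value of a single-letter variational problem, which we solve for scalar Gaussian sources. For all other nondegenerate sources of finite variance, we determine the block rate up to a bounded error.
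\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} quantizer designed for the mean squared error (MSE) alone changes the statistics of the signal that it compresses. Distribution preserving quantization (DPQ), as defined by Li, Klejsa and Kleijn \cite{LKK}, avoids this by drawing the quantizer at random, so that the reconstruction has the law of the source. They showed that its rate per letter is at least the distribution preserving rate-distortion function (DP-RDF) $R_{\rm DP}(D)$. Their main result is that this bound is approached for i.i.d.\ Gaussian sources and MSE as the block length $k$ grows. In other words, the \emph{redundancy}, which is the least block rate minus $kR_{\rm DP}(D)$, is $o(k)$. Later work gives the following:
\begin{itemize}
\item Saldi, Linder and Y\"uksel \cite{SLY} proved a redundancy of $o(k)$ for general memoryless sources;
\item Theis and Wagner \cite{TW} obtained the upper bound $\log k+O(1)$ from the Poisson functional representation of Li and El Gamal \cite{LEG};
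\item An exact simulation of the optimal test channel is a DPQ, so the work of Sriramu and Wagner \cite{SW} lowers the coefficient of $\log k$ to $\frac12$. The one-shot theorem of Flamich, Hill, Alajaji and Linder \cite{FHAL}, with an estimate of Fan \cite{Fan}, bounds the redundancy in entropy by $\frac12\log(2\pi ekV)+o(1)$, where $V$ is the conditional information variance of that channel. Li \cite{Li} gives a refined analysis of the Poisson representation, in which Euler's constant appears.
\end{itemize}

The accompanying converses concern a prescribed joint law of source and reconstruction \cite{SW,FSW,FHAL}, or coding with no constraint on the output law \cite{FHAL,Fan}. They also leave a gap that does not vanish. A DPQ may use any joint law with the right marginals, and we will see that this freedom changes the constant term.

In this article we prove that the redundancy is
\[
\tfrac12\log k+\kappa-\gamma+o(1),\qquad \gamma=0.5772\ldots,
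\]
for MSE, every nontrivial distortion level, and every i.i.d.\ source in $\mathbb R^d$ of finite variance whose support has an accumulation point. Our contributions are:
\begin{itemize}
\item a variational formula for $\kappa$, a proof that $\kappa<\frac12\log(2\pi eV)$ for every source, and the value of $\kappa$ for Gaussian distributions (Section \ref{sec:const});
\item a DPQ scheme that perturbs the memoryless test channel and keeps both marginals exact (Section \ref{sec:ach});
\item a matching lower bound for every DPQ (Section \ref{sec:conv}); and
\item the resulting expansion, with bounds for the remaining discrete sources (Section \ref{sec:main}).
\end{itemize}

\section{Rates of DPQ and the Optimal Coupling}
\subsection{Scope of This Article}
Logarithms are natural, and $\phi,\Phi$ are the standard normal density and c.d.f. Constants $C,c>0$ do not depend on $k$. The source law $P$ on $\mathbb R^d$ satisfies $0<\sigma^2=\E|X-\E X|^2<\infty$. By passing to an affine subspace, we assume that no hyperplane contains its support. We fix $0<D<2\sigma^2$, since rate zero suffices for larger $D$.

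\begin{definition}[Rates of DPQ]
Let $\bX\sim P^k$, and let $\Theta$ be independent of $\bX$. A DPQ is a measurable function $\bY$ of $(\bX,\Theta)$ that takes countably many values for each value of $\Theta$ and satisfies $\bY\sim P^k$. Among DPQs with $\E|\bX-\bY|^2\le kD$, let $H_k(D)$ be the infimum of $H(\bY|\Theta)$. Let $L_k(D)$ be the infimum of $\log 2$ times the expected length of a binary prefix code for $\bY$, where the code may depend on $\Theta$.
\end{definition}

Thus $H_k\le L_k\le H_k+\log2$. The DP-RDF is
\[
R=R_{\rm DP}(D)=\inf\{I(X;Y):X\sim P,\ Y\sim P,\ \E|X-Y|^2\le D\}.
\]
We call $P$ \emph{nonlattice} if the numbers $(x-x')\cdot(y-y')$, with $x,x',y,y'$ in its support, lie in no set $a\mathbb Z$. This holds if the support has an accumulation point: take $y=x$ and $y'=x'$ close together.

\subsection{The Optimal Coupling}
We use the following fact \cite[Theorem 4.2]{Nutz}. For a nonnegative cost $e\in L^1(P\times P)$, a unique coupling of $P$ with itself minimizes $I(X;Y)+\E e(X,Y)$. Its density relative to $P\times P$ is $\exp(f(x)+g(y)-e(x,y))$, with $f,g\in L^1(P)$ unique up to an additive constant.

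\begin{lemma}\label{lem:gibbs}
The DP-RDF is attained by a coupling $P_*=e^{\imath}(P\times P)$ of MSE $D$, where $\lambda>0$, $f\ge0$ and
\[
\imath(x,y)=f(x)+f(y)-\lambda|x-y|^2=2\lambda x\cdot y-A(x)-A(y).
\]
Write $\E_*$ for expectation under $P_*$ and its powers. Then:
\begin{enumerate}
\item[(a)] $A$ is smooth on $\mathbb R^d$, and $\nabla A(x)$ and $\nabla^2A(x)\succ0$ are the mean and covariance of $2\lambda Y$ given $X=x$;
\item[(b)] all moments of $\imath$ under $P_*$ are finite;
\item[(c)] there is a bounded $r(x,y)$ with $\E_*[r|X]=\E_*[r|Y]=0$ and $\E_*[r\imath]>0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The DP-RDF is finite at positive distortions, as one sees by resampling $X$ within the cells of a fine grid. It is convex, and it is attained by weak compactness and lower semicontinuity. Hence it is positive at $D$, while it vanishes at $2\sigma^2$. It therefore has a supporting line of slope $-\lambda<0$ at $D$. A minimizer then has MSE $D$ and minimizes $I(X;Y)+\lambda\E|X-Y|^2$. The quoted fact and symmetry give the form of $\imath$, with
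\[
e^{-f(x)}=\int e^{-\lambda|x-y|^2}e^{f(y)}P(dy).
\]
We use this equation to define $f$ everywhere. The Gaussian kernel is positive definite, so the Cauchy--Schwarz inequality bounds the right side by $(\iint e^{\imath}dPdP)^{1/2}=1$. Thus $f\ge0$. The function $A(x)=\lambda|x|^2-f(x)=\log\int e^{2\lambda x\cdot y-A(y)}P(dy)$ is an everywhere finite log-Laplace transform, which gives (a).

Let $p_n$, $n\in\mathbb Z^d$, be the probabilities of the unit cubes. Since $f\ge0$, we have $e^{-f}\ge e^{-\lambda d}p_n$ on the $n$-th cube. Hence $\E e^{\theta f}\le C\sum p_n^{1-\theta}$. For small $\theta>0$ this is finite, by H\"older's inequality and $\sum p_n|n|^2<\infty$. Now (b) follows from $\imath\le f(x)+f(y)$ and $\E_*e^{-\imath}=1$.

For (c), take a bounded $s$ of bounded support with $\E s(X)=0$ and $\E[Xs(X)]\ne0$. Put $r=e^{-\imath}s(x)s(y)$. Then $\E_*[r\imath]=2\lambda|\E[Xs(X)]|^2$.
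\end{IEEEproof}

Let $\imath_k=\sum_{j\le k}\imath(X_j,Y_j)$. Every coupling of $P^k$ with itself satisfies
\begin{equation}\label{eq:dist}
\E\,\imath_k=kR+\lambda\big(kD-\E|\bX-\bY|^2\big).
\end{equation}
Moreover, if $P$ is nonlattice, then
\begin{equation}\label{eq:nonlat}
\E_*\big|\E_*[e^{\ii t\imath}|Y]\big|^2<1\qquad(t\ne0).
\end{equation}
Otherwise, by continuity, $e^{\ii t\imath(x,y)}$ would not depend on $x$ on the support, and $2\lambda t(x-x')\cdot(y-y')$ would always lie in $2\pi\mathbb Z$.

\section{The Redundancy Constant}\label{sec:const}
Let $\cH$ be the space of mean-zero functions in $L^2(P_*)$. Let $\cH_X$ and $\cH_Y$ be the subspaces of functions of $x$ alone and of $y$ alone, with orthogonal projections $\Pi_X$ and $\Pi_Y$. Since $P_*$ is equivalent to $P\times P$, we have $\cH_X\cap\cH_Y=\{0\}$. Put
\[
\bi=\imath-R,\qquad V=\|\bi-\Pi_Y\bi\|^2,\qquad \zeta=(\bi-\Pi_Y\bi)/\sqrt V.
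\]
Lemma \ref{lem:gibbs}(c) shows that $V>0$.

\begin{definition}[Redundancy constant]\label{def:kappa}
Let $\cK$ be the set of self-adjoint Hilbert--Schmidt operators $K$ on $\cH$ that satisfy $\Pi_XK\Pi_X=\Pi_YK\Pi_Y=0$ and whose eigenvalues $e_n$ exceed $-1$. Define
\begin{gather*}
\cD(K)=\tfrac12\sum_n\big(e_n-\log(1+e_n)\big),\qquad
v(K)=\inf_{b\in\cH_Y}\langle\bi-b,(\Id+K)(\bi-b)\rangle,\\
J(K)=\cD(K)+\tfrac12\log\big(2\pi e\,v(K)\big),\qquad \kappa=\inf_{K\in\cK}J(K).
\end{gather*}
\end{definition}

To interpret this, consider the sums $W(h)=k^{-1/2}\sum_jh(X_j,Y_j)$, $h\in\cH$. Under $P_*^k$ they converge to the centered Gaussian field $\Gamma$ with covariance $\Id$. A DPQ may change the covariance to $\Id+K$, provided that nothing changes on $\cH_X$ or on $\cH_Y$. It pays the relative entropy $\cD(K)$, and in return it can reduce the uncertainty about $\imath_k$ given $\bY$. Note that $\cD$ is continuous in the Hilbert--Schmidt norm, since $e^{-2\cD(K)}$ is the Carleman determinant of $\Id+K$.

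We need a second form of $J$. Let $\pi$ be a law of $(u,z,w)\in\mathbb R^m\times\mathbb R\times\mathbb R^{m'}$, and let $\mathsf N$ be the standard normal law. Define
\begin{equation}\label{eq:mu}
\mu_\pi=V^{-1/2}\phi(z)\,\pi(du,dz)\,\mathsf N(dw),\qquad \cJ(\pi)=\int\log\frac{d\pi}{d\mu_\pi}\,d\pi,
\end{equation}
with $\cJ=\infty$ if the density does not exist.

\begin{lemma}\label{lem:J}
The functional $\cJ$ is convex, is at least $\frac12\log(2\pi V)$, and does not increase when coordinates of $u$ or $w$ are dropped. If it is finite, $z$ and $w$ have finite second moments. If $\pi$ has a nonsingular second-moment matrix $\Id+K$ whose $u$-block is the identity, then
\begin{equation}\label{eq:maxent}
\cJ(\pi)\ge\cD(K)+\tfrac12\log(2\pi eVv'),\qquad v'=\min_\beta\E_\pi(z-\beta\cdot u)^2,
\end{equation}
with equality for centered Gaussian $\pi$.
\end{lemma}
\begin{IEEEproof}
We have
\[
\cJ(\pi)=\tfrac12\log(2\pi V)+\tfrac12\E_\pi z^2+D_{\rm KL}(\pi\|\pi_{uz}\times\mathsf N),
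\]
which gives the first two sentences. The last term is $\frac12\E_\pi|w|^2+\frac{m'}2\log(2\pi)-h(w|u,z)$. Let $\Sigma'$ be the second-moment matrix of the residual in the linear regression of $w$ on $(u,z)$. Then $h(w|u,z)\le\frac12\log\det(2\pi e\Sigma')$, with equality in the Gaussian case. Since $\det(\Id+K)=v'\det\Sigma'$, we obtain \eqref{eq:maxent}.
\end{IEEEproof}

Choose an orthonormal basis $(\eta_n)$ of $\cH_Y$, and complete it by $\zeta$ and vectors $(\omega_n)$ to one of $\cH$. The coordinates $u,z,w$ will correspond to finitely many $\eta_n$, to $\zeta$, and to finitely many $\omega_n$. By Lemma \ref{lem:J}, $J(K)$ is the increasing limit of $\cJ$ over these finite sections of the Gaussian field with covariance $\Id+K$.

\begin{proposition}\label{pro:bounds}
For every source, $\frac12\log(2\pi V)\le\kappa<\frac12\log(2\pi eV)=J(0)$.
\end{proposition}
\begin{IEEEproof}
The lower bound follows from the preceding remark. For the upper bound, take $K=-\varepsilon\,r\otimes r$ with $r$ from Lemma \ref{lem:gibbs} and $\varepsilon$ small. Then $\cD(K)=O(\varepsilon^2)$ and $v(K)=V-\varepsilon\langle r,\bi\rangle^2$.
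\end{IEEEproof}

\subsection{The Constant for Gaussian Distributions and MSE}
\begin{proposition}\label{pro:gauss}
Let $P$ be a scalar Gaussian law, and put $t=(1-D/(2\sigma^2))^2$. Then $\kappa=\frac12\log\frac{2\pi t}{1+t}+\Psi(t)$, where
\[
\Psi(t)=\min_{|c|<1}\left\{\frac12\log\frac{1-t^2}{1-c^2}+\frac{t(t-c)}{1-t^2}+\frac{t(1-c^2)}{4(1+t)}\right\}.
\]
\end{proposition}
\begin{IEEEproof}
We may take $P$ standard. By \cite[Proposition 2]{LKK}, $P_*$ is Gaussian with correlation $\rho=\sqrt t$. Thus $\bi=\rho(2xy-\rho x^2-\rho y^2)/(2(1-t))$. Let $a=(x^2-1)/\sqrt2$ and $b=(y^2-1)/\sqrt2$. Then $\langle a,b\rangle=\|\bi\|^2=t$ and $\langle\bi,a\rangle=\langle\bi,b\rangle=t/\sqrt2$. Hence
\[
\bi=\alpha(a+b)+\sqrt{V_0}\,r_0,\qquad\alpha=\frac{t}{\sqrt2(1+t)},\qquad V_0=\frac t{1+t},
\]
where $r_0$ is a unit vector. The span of $a,b,r_0$ is invariant under $\Pi_X$ and $\Pi_Y$, and $r_0\perp\cH_X+\cH_Y$. Compressing $K$ to this span therefore keeps it in $\cK$, and by Lemma \ref{lem:J} it does not increase $J$.

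It remains to optimize over the Gaussian laws of $W(a),W(b),W(r_0)$. The first two have unit variances and some correlation $c$. Write
\[
W(r_0)=\beta_1\frac{W(a)-cW(b)}{\sqrt{1-c^2}}+\beta_2W(b)+\text{independent noise of variance }n.
\]
Put $s=\alpha\sqrt{(1-c^2)/V_0}\le\frac12$ and $y=s+\beta_1$. Then $v(K)=V_0(y^2+n)$, and
\[
J(K)=\tfrac12\log(2\pi V_0)+\tfrac12\log\frac{1-t^2}{1-c^2}+\frac{t(t-c)}{1-t^2}
+\tfrac12\Big[(y-s)^2+\beta_2^2+n+\log\frac{y^2+n}{n}\Big].
\]
The last logarithm is at least $y^2/(y^2+n)$, and $(y^2+n)+y^2/(y^2+n)\ge2|y|$. So the bracket is at least $s^2+2|y|-2sy\ge s^2$. This value is approached with $y=\beta_2=0$ and $n\to0$. Finally, $s^2/2=t(1-c^2)/(4(1+t))$.
\end{IEEEproof}

\section{DPQ Based on a Perturbed Coupling}\label{sec:ach}
We now realize an operator $K\in\cK$ by a coupling of $P^k$ with itself. The central limit theorem supplies a coupling with nearly correct marginals. The difficulty is to make them exact at a vanishing cost for the whole block.

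\subsection{Restoring the Marginals}
We first reduce to simple operators.

\begin{lemma}\label{lem:dense}
Every $K\in\cK$ is a Hilbert--Schmidt limit of members of $\cK$ that are finite sums of operators $h\otimes h'+h'\otimes h$, where $h\perp\cH_Y$ and $h'\perp\cH_X$ are bounded and have bounded support.
\end{lemma}
\begin{IEEEproof}
For bounded $g$ and a ball $B$, the function $1_{B^2}\big(g-\E_*[g1_{B^2}|Y]/P_*(B^2|Y)\big)$ lies in $\cH_Y^\perp$. It converges boundedly to $g-\E_*[g|Y]$ as $B$ grows. So the admissible $h$ are dense in $\cH_Y^\perp$, and likewise the $h'$ in $\cH_X^\perp$.

The stated sums satisfy the two linear constraints defining $\cK$, and the eigenvalue condition is open. It thus suffices to show that a self-adjoint Hilbert--Schmidt $T$ vanishes if it satisfies these constraints and is orthogonal to all the sums. Such a $T$ maps
\[
\cH_X\to\cH_X^\perp\to\cH_Y\to\cH_Y^\perp\to\cH_X .
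\]
Thus $T^4$ preserves $\cH_X$, and so does its positive square root $T^2$. Then $T^2\cH_X\subset\cH_X\cap\cH_Y=\{0\}$, so $T\cH_X=0$. In the same way $T\cH_Y=0$, whence $T^2\cH_X^\perp=0$. Therefore $T^2=0$ and $T=0$.
\end{IEEEproof}

Fix a ball $B$ with $P(B)>0$. Let $\mathcal C$ be the $\sigma$-algebra generated by the set of indices $j$ with $(X_j,Y_j)\notin B^2$ and by the values of those pairs. Put $\cX=\sigma(\bX)\vee\mathcal C$ and $\cY=\sigma(\bY)\vee\mathcal C$.

\begin{lemma}\label{lem:repair}
Let $1<p\le2$. Let $\xi_k\ge0$ be functions of $(\bX,\bY)$, each bounded, with $\xi_k^p$ uniformly integrable under $P_*^k$. Suppose that $\E_*[\xi_k|\cX]$ and $\E_*[\xi_k|\cY]$ tend to $1$ in $L^1$. Then there are $\psi_k\ge0$, each bounded, with
\[
\E_*[\psi_k|\cX]=\E_*[\psi_k|\cY]=1,\qquad \E_*|\psi_k-\xi_k|^p\to0 .
\]
\end{lemma}
\begin{IEEEproof}
Below, $u$ and $v$ are bounded and are measurable for $\cX$ and $\cY$, respectively. Since $\imath$ is bounded on $B^2$, the law $P_*(\cdot|B^2)$ dominates a positive multiple of the product of its marginals. Its maximal correlation $\rho_B$ is therefore less than $1$. The maximal correlation of independent pairs is the largest of the individual ones \cite{Wit}. Hence
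\[
\E_*\big[|1_{u>s}-1_{-v>s}|\,\big|\,\mathcal C\big]\ge(1-\rho_B^2)\operatorname{Var}_*(1_{u>s}|\mathcal C).
\]
Integrating over $s$ gives
\begin{equation}\label{eq:cheeger}
\E_*|u+v|\ge\tfrac12(1-\rho_B^2)\,\E_*|u-\operatorname{median}(u|\mathcal C)|.
\end{equation}

Let $N=\max(2,\sup\xi_k)$. Minimize $\E_*|\psi-\xi_k|^p$ over the functions $0\le\psi\le N$ that satisfy the two constraints; $\psi=1$ is one of them. The set $\{0\le\psi\le N\}$ is convex and weakly compact in $L^2$. By the minimax theorem, the minimum equals
\[
\sup_{u,v}\E_*G(u+v),\qquad G(s)=\min_{0\le a\le N}\big\{|a-\xi_k|^p-s(a-1)\big\}.
\]
The random function $G$ is concave, and $G(0)=0$. Taking $a\in\{0,1,2,\xi_k\}$ gives
\[
G(s)\le\min\big\{(2+\xi_k)^p-|s|,\ |1-\xi_k|^p,\ s(1-\xi_k)\big\}.
\]
Only pairs with $\E_*G(u+v)\ge0$ matter, and these satisfy $\E_*|u+v|\le C$. By moving the conditional median of $u$ from $u$ to $v$ and using \eqref{eq:cheeger}, we may assume that $\E_*|u|+\E_*|v|\le C$.

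Let $u',v'$ be $u,v$ clipped to $[-M,M]$. Then $u'+v'$ lies between $0$ and $u+v$. So concavity gives $G(u'+v')\ge\min\{0,G(u+v)\}\ge G(u+v)-|1-\xi_k|^p$. Therefore
\[
\E_*G(u+v)\le\E_*[(u'+v')(1-\xi_k)]+\E_*\big[|1-\xi_k|^p;\ \max(|u|,|v|)>M\big].
\]
For fixed $M$, the first term tends to zero uniformly in $u,v$. The event in the second has probability at most $C/M$. Let $k\to\infty$ and then $M\to\infty$.
\end{IEEEproof}

\subsection{Quantization Scheme}
For a given coupling we use the Poisson representation \cite{LEG} and entropy-code the selected point. That step is in the spirit of \cite{SW,FHAL,Li}. What is new here is the coupling.

\begin{proposition}\label{pro:ach}
For every source, $H_k(D)\le kR+\frac12\log k+\kappa-\gamma+o(1)$. If the support of $P$ has an accumulation point, the same bound holds for $L_k(D)$.
\end{proposition}
\begin{IEEEproof}
Take $K$ of the form in Lemma \ref{lem:dense} and a bounded $b\in\cH_Y$, and put $v=\langle\bi-b,(\Id+K)(\bi-b)\rangle$. By continuity, it suffices to prove the bound with $\cD(K)+\frac12\log(2\pi ev)$ in place of $\kappa$. Choose $B$ so that all the $h,h'$ in $K$ vanish outside $B^2$.

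\emph{Step 1: the coupling.} Let $\xi(W)$ be the density, relative to $\Gamma$, of the Gaussian field with covariance $\Id+K$. It is a positive continuous function of finitely many coordinates, and it lies in $L^{p'}(\Gamma)$ for some $p'>1$. Let $\Pi$ be conditional expectation given $\cY$ for a single letter, viewed as a projection in $\cH$. Each $h$ satisfies $\Pi h=0$, so $\Pi K\Pi=0$. The two fields thus have the same law on $\Pi\cH$, which means that $\E_\Gamma[\xi\,|\,W(g),\,g\in\Pi\cH]=1$.

Under $P_*^k$, split each $W(g)$ as $W(\Pi g)+W(g-\Pi g)$. The first part is $\cY$-measurable. Given $\cY$, the second obeys Lindeberg's central limit theorem, with a deterministic limiting covariance by the law of large numbers. Hence, for fixed $M$,
\[
\E_*\big|\E_*[\xi(W)\wedge M\,|\,\cY]-1\big|\to\E_\Gamma(\xi-M)^+ .
\]
The same holds for $\cX$. Also $\lim_k\E_*(\xi(W)\wedge M)^{p'}\le\E_\Gamma\xi^{p'}$. If $M_k\to\infty$ slowly enough, Lemma \ref{lem:repair} therefore applies to $\xi_k=\xi(W)\wedge M_k$ with $1<p<\min(p',2)$. It yields a coupling $\psi_kP_*^k$ of $P^k$ with itself.

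Under this coupling, $W$ converges in law to the field with covariance $\Id+K$, and $\log\psi_k-\log\xi(W)\to0$ in probability. Since $\psi_k$ is bounded in $L^p$, each moment of $\log\psi_k$ is bounded. So is each moment of $W(\bi)$ and $W(b)$, by H\"older's inequality and Lemma \ref{lem:gibbs}(b). Consequently
\begin{equation}\label{eq:limits}
\E\log\psi_k\to\cD(K),\qquad\E W(\bi)\to0,\qquad\E W(\bi-b)^2\to v.
\end{equation}

\emph{Step 2: the quantizer.} Let $\psi\ge0$ satisfy $\E_*[\psi|\bX]=1$, and put $\jmath=\imath_k+\log\psi$. Let $\Theta$ be a Poisson process $(T_i,c_i)$ of intensity $dt\times P^k$, $t>0$. The quantizer outputs $\bY=c_I$, where $I$ minimizes $s_i=\log T_i-\jmath(\bX,c_i)$. Given $\bX=x$, the points $(s_i,c_i)$ with $s_i$ finite are Poisson with intensity $e^sds\times e^{\jmath(x,y)}P^k(dy)$. So $(\bX,\bY)\sim\psi P_*^k$, and $e^{s_I}$ is an independent standard exponential variable. In particular $\E s_I=-\gamma$.

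Let $q(\cdot|y)$ be the normal density with mean $kR+\sum_jb(y_j)$ and variance $kv$. Put $w_i=q(\log T_i|c_i)/T_i$. Then $\E\sum_iw_i=1$, so Jensen's inequality gives $H(\bY|\Theta)\le-\E\log w_I$. With $U=\log\psi(\bX,\bY)+s_I$, we have
\begin{equation}\label{eq:length}
-\log w_I=\imath_k+\tfrac12\log(2\pi kv)+U+\frac{\big(W(\bi-b)+U/\sqrt k\big)^2}{2v}.
\end{equation}
Call the rate minus $\E\imath_k+\frac12\log k$ the \emph{excess} of a DPQ. For $\psi=\psi_k$, \eqref{eq:limits} and \eqref{eq:length} bound the excess by $\cD(K)+\frac12\log(2\pi ev)-\gamma+o(1)$.

\emph{Step 3: the distortion.} For large $k$, the densities $\psi^\pm=\prod_j(1\pm r(X_j,Y_j)/\sqrt k)$ also define couplings of $P^k$ with itself. They are bounded in $L^2$, so \eqref{eq:length} gives DPQs with excess at most $C$. For these, $\E W(\bi)=\pm\langle r,\bi\rangle\ne0$. Let $\Theta$ select one of them with a suitable probability, which is $o(1)$ by \eqref{eq:limits}. This makes $\E W(\bi)=0$ exactly and raises the bound on the excess by $o(1)$. Then $\E\imath_k=kR$, and the MSE per letter is $D$ by \eqref{eq:dist}.

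The statement on $L_k(D)$ is proved in Appendix \ref{app:length}.
\end{IEEEproof}

\section{A Lower Bound for Any DPQ}\label{sec:conv}
Fix a sequence of DPQs of finite entropy that meet the distortion constraint, and put $\Delta_k=H(\bY|\Theta)-kR-\frac12\log k$. Since $I(\bX;\bY)<\infty$, their joint laws are absolutely continuous with respect to $P_*^k$. Given $\Theta$, let $c_i$ be the outputs of positive probability $p_i$, and let $I$ be the selected index. Define the scores
\[
S_i=\log p_i+\imath_k(\bX,c_i)+\tfrac12\log k .
\]
By \eqref{eq:dist}, $\E S_I\ge-\Delta_k$.

\subsection{Local Behavior of the Scores}
Let $\hat\PP$ keep the law of $(\Theta,I)$, but draw $\bX$ from $e^{\imath_k(x,c_I)}P^k(dx)$. Because the output distribution is preserved, $(\bX,c_I)\sim P_*^k$ under $\hat\PP$. For every $g\ge0$,
\begin{equation}\label{eq:palm}
\E\sum_ig(\Theta,i,\bX)=\sqrt k\,\hat\E\big[e^{-S_I}g(\Theta,I,\bX)\big].
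\end{equation}

Put $k_0=\lfloor k^{1/4}\rfloor$. In this section and Appendix \ref{app:poisson}, let $W_i(h)=k^{-1/2}\sum_{j>k_0}h(X_j,c_{ij})$. We can write
\begin{equation}\label{eq:score}
S_i=\sqrt{kV}\,\big(W_i(\zeta)-Z_i\big)+\sum_{j\le k_0}\imath(X_j,c_{ij}),
\end{equation}
where $Z_i$ depends only on $(\Theta,i)$. For $i=I$, the last sum has $L^1$ norm $O(k_0)$ under both laws. Let $\eta$ and $\omega$ be finite lists of the basis vectors of Section \ref{sec:const}, and define the marks $M_i=(W_i(\eta),Z_i,W_i(\omega))$. Let $\mathcal G=\sigma(\Theta,I,X_1,\dots,X_{k_0})$.

The next lemma follows Stone's Fourier method \cite{Stone}. A concentration bound like (a) also underlies the converse in \cite{Fan}.

\begin{lemma}\label{lem:llt}
(a) For all $a\in\mathbb R$ and $G\in\mathcal G$, we have $\sqrt k\,\hat\PP(S_I\in[a,a+1],\,G)\le C\,\hat\PP(G)^{1/2}$.

(b) Let $P$ be nonlattice. Let $g$ be continuous and integrable with compactly supported Fourier transform, and let $U_k$ be $\mathcal G$-measurable with $|U_k|\le1$. For each fixed $\theta$,
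\[
\sqrt k\,\hat\E\big[U_kg(S_I)e^{\ii\theta\cdot W_I(\omega)}\big]-e^{-|\theta|^2/2}\Big(\int g\Big)\hat\E\big[U_kV^{-1/2}\phi(Z_I)\big]\to0 .
\]
\end{lemma}
\begin{IEEEproof}
Let $\chi(t,\theta|y)=\E_*[\exp(\ii t\sqrt V\zeta+\ii\theta\cdot\omega)|Y=y]$. Then $\E_*|\chi|^2$ is the characteristic function of a symmetric vector with covariance $2\operatorname{diag}(V,\Id)$. So it is at most $e^{-ct^2}$ near the origin. In the nonlattice case, \eqref{eq:nonlat} and continuity extend this bound to any compact set of $t$, for small $\theta$. In these ranges, $\prod_{j>k_0}\chi(t,\theta|c_{Ij})$ has $L^2$ norm at most $e^{-c(k-k_0)t^2/2}$.

Esseen's inequality bounds the probability of any unit interval by a constant times the integral of the modulus of the characteristic function over a fixed neighborhood of $0$. Thus $\sqrt k\sup_a\hat\PP(S_I\in[a,a+1]|\mathcal G)$ is bounded in $L^2$. The Cauchy--Schwarz inequality gives (a).

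For (b), Fourier inversion and \eqref{eq:score} give
\[
\sqrt k\,\hat\E\big[g(S_I)e^{\ii\theta\cdot W_I(\omega)}\big|\mathcal G\big]=\frac1{2\pi}\int\hat g\Big(\frac t{\sqrt k}\Big)e^{-\ii t\sqrt VZ'}\prod_{j>k_0}\chi\Big(\frac t{\sqrt k},\frac\theta{\sqrt k}\Big|c_{Ij}\Big)dt,
\]
where $Z'-Z_I\to0$ in probability. By the conditional central limit theorem, the product tends to $e^{-(Vt^2+|\theta|^2)/2}$ in probability for each $t$. The $L^2$ bound lets us replace it by this limit, and $\hat g(t/\sqrt k)$ by $\int g$, with a total $L^1$ error $o(1)$.
\end{IEEEproof}

The second ingredient says that no quantizer does better than Poisson scores of the same intensity.

\begin{lemma}\label{lem:poisson}
Suppose that the support of $P$ has an accumulation point. Let $F$ be bounded and measurable, put $S_i^F=S_i+F(M_i)$, and fix $t$. If $\E\#\{i:S_i^F>t\}\to\Lambda$ along a sequence of block lengths, then $\liminf\PP(S_i^F\le t\text{ for all }i)\ge e^{-\Lambda}$ along it.
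\end{lemma}
The proof is in Appendix \ref{app:poisson}.

\subsection{The Lower Bound}
\begin{proposition}\label{pro:conv}
For every source, $\Delta_k\ge-C$. If $P$ is nonlattice, then $\liminf\Delta_k\ge\kappa-1$. If its support has an accumulation point, then $\liminf\Delta_k\ge\kappa-\gamma$.
\end{proposition}
\begin{IEEEproof}
By \eqref{eq:palm} and Lemma \ref{lem:llt}(a),
\begin{equation}\label{eq:tail}
\PP(S_I>t)\le\E\#\{i:S_i>t\}\le Ce^{-t}.
\end{equation}
So $\E S_I^+\le C$, which proves the first claim. Now let $P$ be nonlattice. Pass to a subsequence on which $\Delta_k$ tends to its lower limit $\Delta$, which we may assume finite. Then $S_I$ is bounded in $L^1(\PP)$.

\emph{Step 1: limits of the marks.} Fix a strictly positive $g_0$ as in Lemma \ref{lem:llt}(b), for example $(\sin^2s+\sin^2\sqrt2s)/s^2$. By \eqref{eq:palm}, every event $G$ determined by $(\Theta,I,\bX)$ satisfies
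\begin{equation}\label{eq:dom}
\PP(|S_I|\le a,\,G)\le C_a\sqrt k\,\hat\E[g_0(S_I);G].
\end{equation}
Take $G=\{|Z_I|>z\}$. By Lemma \ref{lem:llt}(b), the upper limit of the right side is at most $C_a'\phi(z)$. So $Z_I$ is tight. The vector $W_I(\eta)$ is tight by the central limit theorem. Pass to a subsequence on which the pair converges to a law $\nu$. The pair has the same law under $\PP$ and $\hat\PP$.

Apply Lemma \ref{lem:llt}(b) with $g(s)=g_0(s)e^{\ii as}$ and $U_k=\exp(\ii\theta'\cdot W_I(\eta)+\ii\theta''Z_I)$. L\'evy's continuity theorem gives the weak convergence
\begin{equation}\label{eq:intensity}
g_0(s)\sqrt k\,\hat\PP(S_I\in ds,\,M_I\in\cdot)\Longrightarrow g_0(s)\,ds\times\mu,
\qquad\mu=V^{-1/2}\phi(z)\,\nu(du,dz)\,\mathsf N(dw).
\end{equation}
By \eqref{eq:dom}, $M_I$ is then tight under $\PP$. On a further subsequence it converges to a law $\pi$, and $\mu=\mu_\pi$.

\emph{Step 2: a bound on $\cJ(\pi)$.} Let $F$ be bounded and continuous, and put $\Lambda_F=\int e^Fd\mu$. By \eqref{eq:palm}, \eqref{eq:tail} and \eqref{eq:intensity}, $\E\#\{i:S_i^F>t\}\to\Lambda_Fe^{-t}$ for every $t$. If the support has an accumulation point, Lemma \ref{lem:poisson} gives
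\[
\limsup\PP(S_I^F>t)\le1-\exp(-\Lambda_Fe^{-t}).
\]
The right side is the tail of a Gumbel law with mean $\log\Lambda_F+\gamma$. Integrate over $t$, using \eqref{eq:tail} for $t>0$ and Fatou's lemma for $t<0$. The result is
\[
-\Delta+\int F\,d\pi\le\log\int e^Fd\mu_\pi+\gamma .
\]
Taking the supremum over $F$, the Donsker--Varadhan formula gives $\cJ(\pi)\le\Delta+\gamma$. Without an accumulation point, we use the union bound $\min\{1,\Lambda_Fe^{-t}\}$ instead. It replaces $\gamma$ by $1$, here and in Step 3.

\emph{Step 3: construction of $K$.} Choose a dense subspace $\cH_0\subset\cH$ of at most countable dimension that is invariant under $\Pi_Y$ and contains $\zeta$ and dense subsets of $\cH_X$ and $\cH_Y$. By the Gram--Schmidt process, choose the basis $(\eta_n),\zeta,(\omega_n)$ so that its finite linear combinations form $\cH_0$. A diagonal argument gives consistent limits $\pi_m$ for an exhausting sequence of finite sections.

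By \eqref{eq:score}, $W_I(\zeta)-Z_I\to0$ in probability under $\PP$. Thus the $\pi_m$ describe the limit in law of the linear field $W_I(h)$, $h\in\cH_0$. Both $\bX$ and $\bY$ have law $P^k$. So, for $h\in\cH_0$ lying in $\cH_X$ or in $\cH_Y$, the limit is centered normal with variance $\|h\|^2$.

Mix the limiting law with $\Gamma$, giving $\Gamma$ weight $\varepsilon$. By convexity, every section of the mixture has
\[
\cJ\le J_\varepsilon:=(1-\varepsilon)(\Delta+\gamma)+\tfrac\varepsilon2\log(2\pi eV).
\]
Its second-moment matrix $\Id+K_m$ is finite and is at least $\varepsilon\Id$. In \eqref{eq:maxent} we therefore have $v'\ge\varepsilon$, so $\cD(K_m)$ is bounded in $m$. This bounds the eigenvalues of $K_m$, and then the sum of their squares. Hence the $K_m$ are the sections of a Hilbert--Schmidt operator $K\succeq(\varepsilon-1)\Id$. By the previous paragraph, $K\in\cK$. Letting $m\to\infty$ in \eqref{eq:maxent} gives $\kappa\le J(K)\le J_\varepsilon$. Finally, let $\varepsilon\to0$.
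\end{IEEEproof}

\section{Exact Redundancy for MSE}\label{sec:main}
Propositions \ref{pro:ach} and \ref{pro:conv} combine to give the main result.

\begin{proposition}[Redundancy of DPQ]\label{pro:main}
Let $P$ be a law on $\mathbb R^d$ with $0<\sigma^2<\infty$, let $0<D<2\sigma^2$, and let $\kappa$ be as in Definition \ref{def:kappa}.
\begin{enumerate}
\item If the support of $P$ has an accumulation point, then both $H_k(D)$ and $L_k(D)$ equal
\[
kR_{\rm DP}(D)+\tfrac12\log k+\kappa-\gamma+o(1).
\]
\item If $P$ is nonlattice, every limit point of $H_k(D)-kR_{\rm DP}(D)-\frac12\log k$ lies in $[\kappa-1,\kappa-\gamma]$.
\item For every $P$, both rates equal $kR_{\rm DP}(D)+\frac12\log k+O(1)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Apply Proposition \ref{pro:conv} to DPQs with entropy at most $H_k(D)+1/k$. Then use Proposition \ref{pro:ach} and $H_k\le L_k\le H_k+\log2$.
\end{IEEEproof}

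In the setting of \cite{LKK}, Proposition \ref{pro:gauss} makes the expansion explicit.

\begin{corollary}
For a scalar Gaussian source and $t=(1-D/(2\sigma^2))^2$, both rates equal
\[
\frac k2\log\frac1{1-t}+\frac12\log\frac{2\pi kt}{1+t}+\Psi(t)-\gamma+o(1).
\]
\end{corollary}

\section{Conclusions}
We have determined the least block rate of DPQ under MSE to within $o(1)$ nats, for every i.i.d.\ source of finite variance whose support has an accumulation point. The constant has two parts. The term $-\gamma$ comes from the competition among codewords. The term $\kappa$ comes from the best joint fluctuations of source and reconstruction that the marginals allow, and it is always smaller than the value for the memoryless test channel.

We have not determined the constant for supports without an accumulation point, such as finite alphabets. For nonlattice sources of this kind, the bounds on $H_k(D)$ differ by $1-\gamma<0.423$ nats per block.

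\appendices
\section{A Proof of Lemma \ref{lem:poisson}}\label{app:poisson}
We need a one-sided form of \v Sid\'ak's inequality. Centering by the barycenter goes back to Szarek and Werner \cite{SzW}; see also \cite{NT}. The centered truncated exponentials below, with the same parametrization, are used by Mulgund \cite{Mul}. We give a direct proof.

\begin{lemma}\label{lem:sidak}
Let $(G_i)$ be a finite centered Gaussian vector with unit variances, and let $b_i=a_i+\phi(a_i)/\Phi(a_i)$. Then $\PP(G_i\le b_i\text{ for all }i)\ge\prod_i\Phi(a_i)$.
\end{lemma}
\begin{IEEEproof}
Write $G_i=u_i\cdot x$ with $x\sim\mathsf N$ and $|u_i|=1$, and note that $b_i>0$. For a convex set $Q$ with $0$ in its interior, put $m(Q)=\min_\theta\int_Qe^{\theta\cdot x}d\mathsf N\le\mathsf N(Q)$. The whole space has $m=1$. By induction, it suffices to show that $m(Q')\ge\Phi(a)m(Q)$ for $Q'=Q\cap\{u\cdot x\le b\}$.

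Let $\theta$ attain $m(Q')$, so that $1_{Q'}e^{\theta\cdot x}d\mathsf N$ has barycenter zero. The image of $1_Qe^{\theta\cdot x}d\mathsf N/m(Q')$ under $x\mapsto u\cdot x$ has a density $g\phi$, with $g$ log-concave by Pr\'ekopa's theorem. On $(-\infty,b]$, this density has mass one and mean zero. The same is true of $g_1(s)\phi(s)=\phi(s-b+a)/\Phi(a)$, and $\log g_1$ is affine.

The set $\{g>g_1\}$ is an interval. Suppose that it contains a point beyond $b$. Then $g-g_1$ changes sign at most once on $(-\infty,b]$. Being orthogonal there to $\phi(s)$ and $s\phi(s)$, it vanishes there almost everywhere. Log-concavity then gives $g\le g_1$ everywhere, a contradiction. So $g\le g_1$ beyond $b$, and $m(Q)/m(Q')\le\int g\phi\le\int g_1\phi=1/\Phi(a)$.
\end{IEEEproof}

As $b\to\infty$, we have $a(b-a)\to0$ and hence $-\log\Phi(a)\sim\Phi(-b)$. So there are $\varepsilon_\tau\to0$ as $\tau\to\infty$ such that
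\begin{equation}\label{eq:sidak}
\PP(G_i\le b_i\text{ for all }i)\ge\exp\Big(-(1+\varepsilon_\tau)\sum_i\Phi(-b_i)\Big)\quad\text{if all }b_i\ge\tau/2 .
\end{equation}

We now hide the fine detail of a bounded number of letters, so that the scores receive nearly Gaussian increments. This approach was suggested by the theory of competing particle systems \cite{RA}.

\begin{IEEEproof}[Proof of Lemma \ref{lem:poisson}]
Fix $\tau\ge5$. Let $B_\delta$ be the ball of radius $\delta$ around an accumulation point $x_0$, and let $\bar x=\E[X|X\in B_\delta]$. Put $\bar X_j=\bar x$ if $X_j\in B_\delta$, and $\bar X_j=X_j$ otherwise. Let $N_j=X_j-\bar X_j$. Then $s^2=\E[N_1^{\mathsf T}\nabla^2A(x_0)N_1]$ is positive and is $O(\delta^2)$. Put $n=\lceil\tau^2/s^2\rceil$, and consider only $k$ with $k_0\ge n$. In this proof, $o(1)$ refers to $\delta\to0$ with $\tau$ fixed, uniformly in such $k$.

Let $\mathcal F=\sigma(\Theta,\bar X_1,\dots,\bar X_n,X_{n+1},\dots,X_k)$. Under $\PP$ and given $\mathcal F$, the variables $N_1,\dots,N_n$ are independent and centered. The marks are $\mathcal F$-measurable. So $S_i^F=B_i+G_i-Q$, where $B_i$ is $\mathcal F$-measurable and
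\[
G_i=\sum_{j\le n}N_j\cdot\big(2\lambda c_{ij}-\nabla A(\bar x)\big),\qquad
Q=\sum_{j\le n}\big(A(X_j)-A(\bar X_j)-N_j\cdot\nabla A(\bar x)\big).
\]
Let $v_i$ and $\ell_i$ be the sums of the second and of the absolute third moments of the terms of $G_i$, under $\PP(\cdot|\mathcal F)$.

Under $\hat\PP$, each of $G_I,Q,v_I,\ell_I$ is a $\mathcal G$-measurable sum of $n$ i.i.d.\ terms whose law does not depend on $k$. The moments of $Y$ given $X=x$ are locally bounded in $x$. Lemma \ref{lem:gibbs}(a), Taylor's formula and $|N_j|\le2\delta$ therefore show the following:
\begin{itemize}
\item $G_I$ has mean $\tau^2+o(1)$ and variance at most $\tau^2+o(1)$;
\item $Q$ and $v_I$ have means $\tau^2/2+o(1)$ and $\tau^2+o(1)$, and variances $O(\delta^2)$;
\item $\ell_I$ has mean $O(\delta)$.
\end{itemize}
The law of $Q$ is the same under $\PP$. Choose $\epsilon=o(1)$ with
\[
\hat\PP(|v_I-\tau^2|+\ell_I>\epsilon)\le\epsilon,\qquad\PP(|Q-\tau^2/2|>\epsilon)\le\epsilon^2 .
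\]
Put $b_i=(t-B_i+\tau^2/2)/\tau$. Call $i$ \emph{good} if $|v_i-\tau^2|+\ell_i\le\epsilon$ and $\tau/2\le b_i\le2\tau$. This property is $\mathcal F$-measurable.

The condition on $b_i$ holds whenever $t<S_i^F\le t+\tau$, $|G_i-\tau^2|\le\tau^2/4$ and $|Q-\tau^2/2|\le1$. By \eqref{eq:palm}, \eqref{eq:tail}, Lemma \ref{lem:llt}(a) and Chebyshev's inequality,
\begin{equation}\label{eq:bad}
\E\#\{i\text{ not good}:S_i^F>t\}\le C/\tau+o(1),
\end{equation}
where $C$ does not depend on $\tau$ or $\delta$.

The event $\Omega_0=\{\PP(|Q-\tau^2/2|>\epsilon\,|\,\mathcal F)\le\epsilon\}$ has probability at least $1-\epsilon$. On it, Lyapunov's theorem gives $\PP(S_i^F>t|\mathcal F)=(1+o(1))\Phi(-b_i)$, uniformly over good $i$. With $\Sigma=1_{\Omega_0}\sum_{i\text{ good}}\Phi(-b_i)$, it follows that
\[
\E\Sigma\le(1+o(1))\,\E\#\{i:S_i^F>t\}.
\]
Since $b_i\le2\tau$, the number of good indices on $\Omega_0$ has mean bounded uniformly in $k$ and small $\delta$. It is therefore tight.

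For any fixed number of good indices, the multivariate Lyapunov theorem approximates the conditional law of $(G_i/\tau)$ by a centered Gaussian law with unit variances. The approximation is uniform over the covariance matrices. It applies to orthants, because the Gaussian marginals have bounded densities. By tightness, \eqref{eq:sidak} and Jensen's inequality,
\[
\PP(S_i^F\le t\text{ for all good }i)\ge\E e^{-(1+\varepsilon_\tau)\Sigma}-o(1)\ge e^{-(1+\varepsilon_\tau)\E\Sigma}-o(1).
\]
Subtract \eqref{eq:bad}, and let $k\to\infty$, $\delta\to0$ and $\tau\to\infty$, in this order.
\end{IEEEproof}

\section{Integer Codeword Lengths in Proposition \ref{pro:ach}}\label{app:length}
We keep the notation of Steps 1 and 2 of that proof, with $\psi=\psi_k$. We take $B$ large enough to contain an accumulation point of the support in its interior. The idea is to round the weights before the selection, and then to restore the marginals again.

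\begin{IEEEproof}
Fix $0<\varepsilon<\frac12$, and put $m=1-2\varepsilon$ and $c_0=2m\log2$. Let $\tilde w_i$ be the largest integer power of $2$ not exceeding $c_0w_i$. Then $\tilde w_i/w_i=\varrho(\log w_i)$, where $\varrho$ has period $\log2$, values in $(c_0/2,c_0]$ and mean $m$. By the Riemann--Lebesgue lemma, $\E\sum\tilde w_i\to m$. In both $\sum w_i$ and $\sum\tilde w_i$, the points with $T_i\le1$ contribute mean $o(1)$, and the other points contribute variance $O(1/k)$. Thus
\begin{equation}\label{eq:kraft}
\sum w_i\to1,\qquad\sum\tilde w_i\to m\qquad\text{in }L^1 .
\end{equation}

\emph{Equidistribution.} On $\{\psi>0\}$, put $\alpha=\log q(\jmath|\bY)-\jmath$. Let $g$ be Riemann integrable with period $\log2$ and mean $\bar g$. Let $F$ be a bounded continuous function of finitely many $W(h)$. We claim that
\begin{equation}\label{eq:equi}
\E_*[\psi F(W)(g(\alpha)-\bar g)\,|\,\cY]\to0\quad\text{in }L^1,\qquad\text{and likewise for }\cX .
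\end{equation}
By Weyl's argument, it suffices to treat $g(\alpha)=e^{\ii t\alpha}$ with $t\ne0$. Now $\alpha+\imath_k$ is a constant plus a fixed continuous function of $W$, up to an error that vanishes in probability. Also $\psi-\xi(W)\to0$ in probability. By uniform integrability and trigonometric approximation, it suffices to show that $\E_*[e^{-\ii t\imath_k+\ii W(h)}|\cY]\to0$ for each $h$. Its squared $L^2$ norm is the $k$-th power of a single-letter quantity. That quantity has a limit less than $1$, by the proof of \eqref{eq:nonlat} applied inside $B^2$. This proves \eqref{eq:equi}.

\emph{Selection.} Let $I$ now minimize $e^{s_i}/\varrho(\log w_i)$. Let $\Lambda_x(u)$ be the mean number of points with value at most $u$, given $\bX=x$. It lies between $c_0u/2$ and $c_0u$. It is continuous in $u$, because $q(\cdot|y)$ takes each value at most twice.

A point with $s_i=s$ has weight $w$ with $\log w=\alpha-s+o(1)$ in probability, for each fixed $s$. So \eqref{eq:equi} gives $\Lambda_{\bX}(u)\to mu$ in probability, locally uniformly in $u$ by monotonicity. The value of $\Lambda_{\bX}$ at the minimum is standard exponential. Hence
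\begin{equation}\label{eq:min}
\E[s_I-\log\varrho(\log w_I)]\to-\gamma-\log m ,
\end{equation}
and each moment of $s_I$ is bounded. The pair $(\bX,c_I)$ has density
\[
\tilde\xi=\psi\int e^s\exp\big(-\Lambda_{\bX}(e^s/\varrho(\log w))\big)\,ds\le2\psi
\]
relative to $P_*^k$. Thus $\tilde\xi-\psi g(\alpha)\to0$ in $L^1$, where $g(\alpha)=\int e^s\exp(-me^s/\varrho(\alpha-s))\,ds$ has mean $1$. By \eqref{eq:equi}, $\tilde\xi$ satisfies the hypotheses of Lemma \ref{lem:repair}, and $W$ has the same limit law under $\tilde\xi$ as under $\psi$. So \eqref{eq:limits} still holds. From \eqref{eq:length} and \eqref{eq:min},
\begin{equation}\label{eq:first}
\E\big[-\log\tilde w_I-\imath_k-\tfrac12\log k\big]\to\cD(K)+\tfrac12\log(2\pi ev)-\gamma-\log m,
\end{equation}
and the variable in brackets is bounded in $L^2$.

\emph{Correction.} Let $\tilde\psi$ be the density that Lemma \ref{lem:repair} produces from $\tilde\xi$. Accept $c_I$ with probability $\min(1,\tilde\psi/\tilde\xi)$, using a uniform variable included in $\Theta$. Given $\bX$, the rejection probability is $\beta=\E_*[(\tilde\psi-\tilde\xi)^+|\bX]$, since both densities have conditional mean $1$. On rejection, run Step 2 with an independent Poisson process, with weights $w_i'$, and with the density $(\tilde\psi-\tilde\xi)^+/\beta$. The final pair has law $\tilde\psi P_*^k$. So this is a DPQ, and $\E W(\bi)\to0$.

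Assign lengths $-\log_2\tilde w_i$ to the points of the first process, and $\lceil-\log_2(\varepsilon w_i')\rceil$ to those of the second. By \eqref{eq:kraft}, the Kraft sum $\Sigma$ is bounded by a variable that tends to $1-\varepsilon$ in $L^1$. When $\Sigma>1$, add $\lceil\log_2\Sigma\rceil$ to every length. This gives a prefix code at an expected additional cost $o(1)$.

By \eqref{eq:length}, rejection contributes to the excess at most
\[
C_\varepsilon\,\E_*\Big[(\tilde\psi-\tilde\xi)^+\Big(1+W(\bi-b)^2+\log^2(\tilde\psi-\tilde\xi)^++\log^2\beta\Big)\Big].
\]
This tends to zero, because $\tilde\psi-\tilde\xi\to0$ in $L^p$ and $\E[\beta\log^2\beta]\to0$. Since $\E\beta\to0$, the excess is at most the limit in \eqref{eq:first} plus $o(1)$. Apply Step 3, with Shannon codes for the two auxiliary DPQs, and let $\varepsilon\to0$.
\end{IEEEproof}

\end{document}
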